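\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asser}[theorem]{Assertion}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathbb I}
\newcommand{\mc}[1]{{\mathcal #1}}

\begin{document}

\title[Liouville theorem for non-selfadjoint operators]{The exact growth
threshold in the Liouville theorem for non-selfadjoint elliptic operators
and divergence-free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the coefficients of a non-selfadjoint operator in
divergence form may grow before the Liouville theorem fails. The critical
size is $(2/\pi)\log|x|\,\log\log\log|x|$ in the plane and
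$2\log\log|x|/[\pi(d-2)]$ in dimension $d\ge3$. The constants are exact,
and are attained by the Laplacian with a smooth divergence-free drift.
Above the threshold we bound the dimension of the space of bounded
solutions. In the plane this bound is attained for every value of the
growth constant.
\end{abstract}

\maketitle

\section{Introduction}

We first give a condition on the growth of the coefficients of a
non-selfadjoint elliptic operator under which it has no non-constant
bounded solutions, or only a prescribed number of independent ones. We
then construct incompressible flows which show that the condition cannot
be relaxed.

Fix $d\ge2$ and a smooth vector field $b$ on $\R^d$ with zero divergence.
It can be written as $b_j=\sum_i\partial_i\A_{ij}$ for a skew-symmetric
matrix $\A(x)$, called a stream matrix, and then
\begin{equation}\label{1-1}
\Delta u+b\cdot\nabla u\;=\;\nabla\cdot\big[(\I+\A)\nabla u\big]\;.
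\end{equation}
In the plane $\A$ has a single independent entry $H$, the stream function.
The Liouville theorem is said to hold if every bounded function
annihilated by \eqref{1-1} is constant.

For bounded $\A$ it follows from the theory of De Giorgi, Nash and Moser;
see \cite{Mo,GT}, and Osada \cite{Os} for the associated diffusions.
Seregin, Silvestre, \v Sver\'ak and Zlato\v s \cite{SSSZ} proved it for
$\A$ of bounded mean oscillation, a class also studied by Friedlander and
Vicol \cite{FV}. Sufficient conditions in terms of integral norms of $b$
were found by Nazarov and Ural'tseva \cite{NU} and by Ignatova, Kukavica
and Ryzhik \cite{IKR}.

To test how far one can depart from scale-invariant hypotheses, the authors
of \cite{SSSZ} built a planar drift which has a non-constant bounded
solution and satisfies
\begin{equation}\label{1-2}
|H(x)|\;\le\;C\,\log|x|\,\log\log|x|
\end{equation}
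for large $|x|$. This leaves open the question of which growth of $\A$
forces the Liouville theorem. Classical tools give partial answers. In the
plane, the energy estimate with a radial cut-off works if
$|H(x)|\le h(|x|)$, $h\ge1$, and $\int^\infty dr/[r\,h(r)^2]=\infty$. This
allows $h(r)=(\log r)^{1/2}$, but no larger power of the logarithm. In any
dimension, the Harnack constant is at most exponential in the size of
$\A$, by the method of Bombieri and Giusti \cite{BG}. Iteration over dyadic
scales then allows $\Vert\A(x)\Vert\le c\log\log|x|$, with a small
unspecified $c$. For symmetric matrices and $d\ge3$, Guerra \cite{Gu}
recently showed that the corresponding exponential loss in the H\"older
exponent does occur.

Our main result answers the question. Let
\begin{equation}\label{1-3}
\vartheta_2(r)\;=\;\log r\,\log\log\log r\;,\qquad
\vartheta_d(r)\;=\;\frac{\log\log r}{d-2}\;,\quad d\ge3\;.
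\end{equation}
If $\kappa=\limsup_{|x|\to\infty}\Vert\A(x)\Vert/\vartheta_d(|x|)$ is
smaller than $2/\pi$, every solution bounded from below is constant. No
regularity of $\A$ is needed, and the symmetric part of the operator may
be unbounded as well. For larger finite $\kappa$ the bounded solutions form
a finite-dimensional space. In the plane its dimension is at most
$\pi\kappa$, a statement reminiscent of the Denjoy--Carleman--Ahlfors
theorem on asymptotic values.

Conversely, we construct in every dimension a smooth stream matrix with
$\kappa=2/\pi$ for which the Liouville theorem fails. In the plane this
lowers the rate \eqref{1-2}, and the same construction gives $k$
independent bounded solutions with $\kappa=k/\pi$.

The following heuristic accounts for \eqref{1-3}. Suppose that the flow
consists of two opposite outgoing jets. At distance $r$ each carries a flux
of order $r^{d-2}\Vert\A\Vert$. As this flux increases, it draws fluid
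towards the axis, with an angular speed
$(d-2)\Vert\A\Vert+r\partial_r\Vert\A\Vert$ in diffusive units. The first
term is absent in the plane. To change jets a particle must diffuse through
an angle $\pi/2$ against this inflow. It gets about one attempt each time
the flux doubles, and the $n$-th attempt succeeds with probability roughly
$n^{-\pi\kappa/2}$. The work consists in showing that no other choice of
coefficients confines the particle better.

\section{Notation and Results}

Our reference for elliptic equations is \cite{GT}. Denote by $B(r)$ the
open ball of radius $r$ centered at the origin, by $S$ the unit sphere of
$\R^d$, and by $\sigma$ its surface measure.

\smallskip\noindent{\bf The operator.} Let $\M(x)$, $x\in\R^d$, be a
measurable, locally bounded field of real $d\times d$ matrices, not
necessarily symmetric, such that
\begin{equation}\label{2-1}
\xi\cdot\M(x)\xi\;\ge\;|\xi|^2\qquad\text{for all $x$, $\xi\in\R^d$.}
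\end{equation}
A \emph{solution} is a weak solution in $W^{1,2}_{\rm loc}$ of
$\nabla\cdot(\M\nabla u)=0$. Unless a domain is mentioned, it is defined on
all of $\R^d$. Solutions are continuous and obey the maximum principle on
balls \cite[Theorems 8.1 and 8.22]{GT}. Denote by $\mc H(\M)$ the vector
space of bounded solutions.

We measure the size of $\M$ by
\begin{equation}\label{2-2}
K(x)\;=\;\sup_{\xi\neq0}\frac{|\M(x)\xi|}{\sqrt{\xi\cdot\M(x)\xi}}\;\cdot
\end{equation}
If $\Vert\cdot\Vert$ is the operator norm, then
$1\le K\le\Vert\M\Vert\le K^2$. When $\M=\I+\A$ with $\A$ skew-symmetric,
$K^2=1+\Vert\A\Vert^2$. With $\vartheta_d$ given by \eqref{1-3}, let
\begin{equation*}
\kappa(\M)\;=\;\limsup_{r\to\infty}\,\frac1{\vartheta_d(r)}\,
\operatorname*{ess\,sup}_{B(r)}K\;.
\end{equation*}

\smallskip\noindent{\bf Liouville theorems.} A \emph{cap} is an open
geodesic ball of $S$. For $k\ge2$, denote by $\rho_k$ the radius of a cap
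of measure $\sigma(S)/k$. Thus $\rho_2=\pi/2$ in every dimension, and
$\rho_k=\pi/k$ if $d=2$.

\begin{theorem}\label{t1}
If $\kappa(\M)<2/\pi$, every solution bounded from below is constant.
\end{theorem}

\begin{theorem}\label{t2}
Let $k\ge2$. If $\kappa(\M)<1/\rho_k$, then $\dim\mc H(\M)<k$.
\end{theorem}

\smallskip\noindent{\bf Optimality.} The next result concerns operators of
the form \eqref{1-1}.

\begin{theorem}\label{t3}
Assume that $S$ contains $k\ge2$ disjoint caps of radius $\rho$. There
exists a $C^\infty$ field of skew-symmetric matrices $\A$ such that
$\kappa(\I+\A)=1/\rho$ and $\dim\mc H(\I+\A)\ge k$.
\end{theorem}

Taking two hemispheres, or $k$ equal arcs of the circle, we obtain the
following statement.

\begin{corollary}
Fix $0\le\kappa<\infty$. The Liouville theorem holds for all $\M$ with
$\kappa(\M)\le\kappa$ if and only if $\kappa<2/\pi$. If $d=2$,
\begin{equation*}
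\max\big\{\dim\mc H(\M):\kappa(\M)\le\kappa\big\}
\;=\;\max\{1,\lfloor\pi\kappa\rfloor\}\;.
\end{equation*}
Both statements remain true if $\M$ is restricted to the form $\I+\A$, with
$\A$ smooth and skew-symmetric.
\end{corollary}

\begin{remark}
For $d\ge3$, Theorems \ref{t2} and \ref{t3} show that the largest possible
dimension is of order $\kappa^{d-1}$ as $\kappa\to\infty$. They do not give
its exact value, because three or more caps cannot tile the sphere.
\end{remark}

\begin{remark}
If $\M$ is symmetric, $K^2$ is its largest eigenvalue. Theorems \ref{t1}
and \ref{t2} apply, but we do not claim that their constants are optimal in
this subclass. Also, Theorem \ref{t1} does not contain the Liouville
theorem of \cite{SSSZ}, whose hypothesis bounds the oscillation of $\A$ and
not its size.
\end{remark}

In Section \ref{s3} we reduce Theorems \ref{t1} and \ref{t2} to estimates
on a finite range of scales. These are proved in Section \ref{s4} for
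$d=2$, and in Sections \ref{s5} and \ref{s6} for $d\ge3$. The proofs
combine Moser's logarithmic test function \cite{Mo}, differential
inequalities in the radius in the manner of Carleman \cite{Ca}, and the
joint use of the coarea formula and of an isoperimetric inequality, as in
Talenti \cite{Ta}. Section \ref{s7} contains the examples.

\section{Proof of Theorems \ref{t1} and \ref{t2}}
\label{s3}

Fix $k\ge2$. We call solutions $u_1,\dots,u_k$ \emph{separated} if the sets
$\{u_i<1\}$ are pairwise disjoint. For such a family, let
\begin{equation*}
\delta_i(t)\;=\;\min_{|x|\le e^t}u_i(x)\;,\qquad
\delta(t)\;=\;\sum_{i=1}^k\delta_i(t)\;.
\end{equation*}
These functions are non-increasing. The next two propositions bound from
below the rate at which $\delta$ decreases.

\begin{proposition}\label{p1}
Let $d=2$ and $\rho>\rho_k$. There exist $Q>1$ and $\beta_0$, depending
only on $k$ and $\rho$, with the following property. Assume that $T>0$,
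$\beta\ge\beta_0$ and
\begin{equation}\label{3-1}
K(x)\;\le\;\beta\log|x|\qquad\text{for a.e. $x$ with $e^T<|x|<e^{QT}$.}
\end{equation}
Then, every separated family with $\max_i\delta_i(T)\le1/2$ satisfies
\begin{equation*}
\delta(T)-\delta(QT)\;\ge\;e^{-\rho\beta}\;.
\end{equation*}
\end{proposition}

\begin{proposition}\label{p2}
Let $d\ge3$ and $\rho>\rho_k$. There exists $\beta_0$, depending only on
$d$, $k$ and $\rho$, with the following property. Assume that $T\in\R$,
$\beta\ge\beta_0$ and
\begin{equation}\label{3-2}
K(x)\;\le\;\frac{\beta}{d-2}\qquad\text{for a.e. $x\in B(e^{T+\beta})$.}
\end{equation}
Then, every separated family with $\max_i\delta_i(T)\le1/2$ satisfies
\begin{equation*}
\delta(T)-\delta(T+\beta)\;\ge\;e^{-\rho\beta}\;.
\end{equation*}
\end{proposition}

Assume that $\kappa(\M)<1/\rho_k$, and choose $\kappa>\kappa(\M)$ and
$\rho>\rho_k$ with $\kappa\rho<1$. Let $\beta_n=\kappa\log n$. Set
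$T_n=Q^n$ if $d=2$, and $T_1=0$, $T_{n+1}=T_n+\beta_n$ if $d\ge3$. In the
first case $\log\log T_{n+1}\sim\log n$, and in the second
$\log T_{n+1}\sim\log n$. Hence \eqref{3-1}, respectively \eqref{3-2},
holds with $T=T_n$ and $\beta=\beta_n$ for all large $n$. There is thus
$n_0$ such that
\begin{equation}\label{3-3}
\delta(T_n)-\delta(T_{n+1})\;\ge\;n^{-\kappa\rho}
\end{equation}
for all $n\ge n_0$ and all separated families with
$\max_i\delta_i(T_n)\le1/2$.

\begin{proof}[Proof of Theorem \ref{t2}]
Suppose that $1,f_1,\dots,f_{k-1}$ are linearly independent elements of
$\mc H(\M)$. Let $\mc C\subset\R^{k-1}$ be the closed convex hull of the
range of $f=(f_1,\dots,f_{k-1})$. It is compact and lies in no affine
hyperplane. By Straszewicz's theorem \cite[Section 18]{Ro}, a compact
convex set is the closed convex hull of its exposed points. Therefore
$\mc C$ has $k$ distinct exposed points $p_1,\dots,p_k$.

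Choose affine functions $l_i$ which vanish at $p_i$ and are positive on
$\mc C\setminus\{p_i\}$. By compactness, after multiplying them by a large
constant, the sets $\mc C\cap\{l_i<1\}$ are disjoint. The solutions
$u_i=l_i\circ f$ are then separated, and $\inf u_i=\min_{\mc C}l_i=0$.
Thus $\delta_i(t)\downarrow0$, and \eqref{3-3} holds for all large $n$.
This is a contradiction, because the left-hand side of \eqref{3-3} is
summable and the right-hand side is not.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $k=2$, and suppose that $u\ge1$ is a non-constant solution. Denote by
$\omega_n$ its oscillation in $B(e^{T_n})$, which is positive for large
$n$. Let $u_1=2\,(u-\inf_{B(e^{T_n})}u)/\omega_n$ and $u_2=2-u_1$. These
solutions are separated, $\delta_1(T_n)=\delta_2(T_n)=0$, and
$\delta(T_{n+1})=2-2\omega_{n+1}/\omega_n$. By \eqref{3-3},
$\omega_{n+1}\ge(1+n^{-\kappa\rho}/2)\,\omega_n$. Hence, for some $c>0$ and
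all large $n$,
\begin{equation}\label{3-4}
\log\omega_n\;\ge\;c\,n^{1-\kappa\rho}\;.
\end{equation}

On the other hand, for some finite $C$ and all large $n$,
\begin{equation}\label{3-5}
\sup_{B(e^{T_n})}u\;\le\;e^{C\beta_n^2}\,u(0)\;.
\end{equation}
For $d=2$ this follows from Lemma \ref{l3} below. For $d\ge3$ we use the
Harnack inequality with its dependence on the ellipticity
\cite[Theorem 8.20 and the comment after it]{GT}: if \eqref{2-1} holds and
$\Vert\M\Vert\le N$ on $B(4r)$, non-negative solutions satisfy
$\sup_{B(r)}u\le e^{C(d)N}\inf_{B(r)}u$. By \eqref{3-2} we may take
$r=e^{T_n}$ and $N=\beta_n^2$. Since $\beta_n=\kappa\log n$, the bounds
\eqref{3-4} and \eqref{3-5} are incompatible.
\end{proof}

\section{The energy of the logarithm}
\label{s4}

In this section we derive two inequalities for the logarithm of a positive
solution, and we use them to treat the planar case.

\smallskip\noindent{\bf Energy and flux.} Let $v$ be a bounded function on
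$B(e^{T'})$ such that $e^{-v}$ is a solution in this ball. Write
$|\nabla v|_\M=(\nabla v\cdot\M\nabla v)^{1/2}$. By \eqref{2-1} and
\eqref{2-2},
\begin{equation*}
|\nabla v|\;\le\;|\nabla v|_\M\;,\qquad
|\M\nabla v|\;\le\;K\,|\nabla v|_\M\;.
\end{equation*}
For $s\in\R$ and $0\le\eta<1$, let
\begin{equation}\label{4-0}
\phi(a)\;=\;\phi_{s,\eta}(a)\;=\;\mathbf 1\{a>s\}\,e^{-\eta(a-s)}\;.
\end{equation}
For $t<T'$, define
\begin{gather*}
E(t)\;=\;\int_{B(e^t)}\phi(v)\,|\nabla v|_\M^2\,dx\;,\qquad
L(t)\;=\;\int_S\phi(v(e^t\theta))\,\sigma(d\theta)\;,\\
P(t)\;=\;\int_S\phi(v(e^t\theta))\,e^t\,|\nabla v|_\M(e^t\theta)\,
\sigma(d\theta)\;.
\end{gather*}
For a.e.\ $t$, the function $\theta\mapsto v(e^t\theta)$ belongs to
$W^{1,2}(S)$, and the norm of its gradient is at most
$e^t|\nabla v|_\M(e^t\theta)$. Denote by $K_t$ the essential supremum of
$K$ on the sphere of radius $e^t$.

\begin{lemma}\label{l1}
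The function $E$ is locally absolutely continuous and, for a.e.\ $t<T'$,
\begin{equation}\label{4-1}
(1-\eta)\,E(t)\;\le\;K_t\,e^{(d-2)t}P(t)\;,\qquad
e^{(d-2)t}P(t)^2\;\le\;L(t)\,E'(t)\;.
\end{equation}
\end{lemma}

\begin{proof}
The absolute continuity and the second inequality follow from polar
coordinates and the Cauchy--Schwarz inequality.

For the first one, let $\phi_n(a)=\min\{n(a-s)_+,1\}\,e^{-\eta(a-s)}$. These
functions increase to $\phi$, and $\phi_n+\phi_n'\ge(1-\eta)\phi_n$. Let
$\zeta\ge0$ be a Lipschitz function with compact support in $B(e^{T'})$.
Testing the equation for $e^{-v}$ with $\zeta\,\phi_n(v)\,e^v$ gives
\begin{equation*}
\int\zeta\,(\phi_n+\phi_n')(v)\,|\nabla v|_\M^2\,dx
\;=\;-\int\phi_n(v)\,\nabla\zeta\cdot\M\nabla v\,dx\;.
\end{equation*}
Letting $n\to\infty$, we get
\begin{equation*}
(1-\eta)\int\zeta\,\phi(v)\,|\nabla v|_\M^2\,dx
\;\le\;\int K\,\phi(v)\,|\nabla v|_\M\,|\nabla\zeta|\,dx\;.
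\end{equation*}
Take $\zeta$ radial, equal to $1$ on $B(e^t)$ and decreasing linearly to
$0$ at radius $e^t+h$. Let $h\downarrow0$ and apply Lebesgue's
differentiation theorem.
\end{proof}

\smallskip\noindent{\bf Separated families.} Both propositions of Section
\ref{s3} are proved by contradiction, from the same starting point. Let
$T'=QT$ if $d=2$, and $T'=T+\beta$ if $d\ge3$. Suppose that a separated
family satisfies $\max_i\delta_i(T)\le1/2$ and
$\delta(T)-\delta(T')<e^{-\rho\beta}$, where $\rho\beta>4$. On
$B(e^{T'})$ define
\begin{equation}\label{4-2}
v_i\;=\;-1-\log\big(u_i-\delta_i(T')+e^{-\rho\beta}\big)\;.
\end{equation}
Each $v_i$ is bounded, and $e^{-v_i}$ is a solution. Moreover:
\begin{itemize}
\item[(V1)] The sets $\{v_i>0\}$ are pairwise disjoint.
\item[(V2)] For $T\le t<T'$, we have $\max_{|x|=e^t}v_i\ge\rho\beta-2$ and
$\min_{|x|=e^t}v_i\le0$.
\end{itemize}
Indeed, $v_i>0$ implies $u_i<\delta_i(T')+e^{-1}<1$, which gives (V1). By
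the maximum principle, the minimum of $u_i$ on the sphere of radius $e^t$
is $\delta_i(t)$, and
$\delta_i(t)\le\delta_i(T)<\delta_i(T')+e^{-\rho\beta}$. This gives the
first half of (V2). The second half follows from (V1), by evaluating $v_i$
at a point of the sphere where some other $v_j$ is positive.

\smallskip\noindent{\bf The planar case.} Until the end of this section
$d=2$. Write $Q=q^2$, with $q>1$. Let $\nu_1$ be the uniform probability
measure on $[T,qT]$, let $\nu_2$ be the probability measure on $[qT,QT]$
proportional to $t^{-2}dt$, and let $\nu=(\nu_1+\nu_2)/2$.

\begin{lemma}\label{l2}
Assume \eqref{3-1}, and let $v$ be a bounded function such that $e^{-v}$ is
a solution in $B(e^{QT})$. Suppose that $\min v\le0$ and $\max v\ge m>0$ on
every circle $|x|=e^t$, $T\le t<QT$. Then,
\begin{equation*}
m\;\le\;\frac{q}{q-1}\,\frac\beta2\,
\int\sigma\{\theta:v(e^t\theta)>0\}\,\nu(dt)\;.
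\end{equation*}
\end{lemma}

\begin{proof}
Take $s=\eta=0$, so that $L(t)=\sigma\{\theta:v(e^t\theta)>0\}>0$. Around
each circle, $v_+$ rises from $0$ to at least $m$ and comes back. Hence
$P(t)\ge2m$ for a.e.\ $t\in(T,QT)$. By \eqref{4-1} and \eqref{3-1},
\begin{equation*}
E'(t)\;\ge\;\frac{4m^2}{L(t)}\;,\qquad
E'(t)\;\ge\;\frac{E(t)^2}{\beta^2t^2L(t)}\;\cdot
\end{equation*}
Integrate the first inequality over $[T,qT]$. Divide the second by $E^2$
and integrate it over $[qT,QT]$. With $L_j=\int L\,d\nu_j$, Jensen's
inequality yields
\begin{equation*}
E(qT)\;\ge\;\frac{4m^2(q-1)T}{L_1}\;,\qquad
\frac1{E(qT)}\;\ge\;\frac{q-1}{\beta^2q^2\,T\,L_2}\;\cdot
\end{equation*}
The product of these bounds gives $2m(q-1)\le q\beta\sqrt{L_1L_2}$, and
$\sqrt{L_1L_2}\le\int L\,d\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Choose $q$ so large that $q\pi/[(q-1)k]<\rho$. If the conclusion fails, we
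may apply Lemma \ref{l2} to the functions \eqref{4-2} with $m=\rho\beta-2$.
Summing over $i$ and using (V1), we obtain
\begin{equation*}
k\,(\rho\beta-2)\;\le\;\frac{q}{q-1}\,\pi\beta\;,
\end{equation*}
which is false for large $\beta$.
\end{proof}

The same lemma provides the Harnack inequality used in \eqref{3-5}.

\begin{lemma}\label{l3}
Assume \eqref{3-1}. The oscillation in $B(e^T)$ of the logarithm of a
positive solution $u$ is at most $\pi\beta q/(q-1)$.
\end{lemma}

\begin{proof}
Let $m$ be this oscillation, which we may assume positive, and let
$v=\log(\sup_{B(e^T)}u)-\log u$. By the maximum principle, $v$ fulfills the
hypotheses of Lemma \ref{l2}. The integral in that lemma is at most $2\pi$.
\end{proof}

\section{Proof of Proposition \ref{p2}}
\label{s5}

In this section and the next, $d\ge3$. A function on $S$ may now have a
high peak and little energy, so we apply Lemma \ref{l1} at every level $s$
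and average over the levels.

Fix $0<\epsilon<1$, and take $\eta=\epsilon$ in \eqref{4-0}. For a
continuous function $f\in W^{1,2}(S)$ and $s<\max f$, define the mean slope
of $f$ just above the level $s$ by
\begin{equation*}
g_f(s)\;=\;\frac{\int_S\phi_{s,\epsilon}(f)\,|\nabla f|\,d\sigma}
{\int_S\phi_{s,\epsilon}(f)\,d\sigma}\;\cdot
\end{equation*}
The following lemma is proved in Section \ref{s6}.

\begin{lemma}\label{l4}
Assume that $\epsilon\le\rho_k/(2k)$. There exists $m_0=m_0(d,\epsilon)$
with the following property. Let $m\ge m_0$, and let $f_1,\dots,f_k$ be
continuous functions in $W^{1,2}(S)$ such that $\max f_i>m$ and the sets
$\{f_i>0\}$ are disjoint. Then,
\begin{equation*}
\frac1{km}\sum_{i=1}^k\int_0^m g_{f_i}(s)\,ds
\;\ge\;\frac{(1-\epsilon)\,m}{\rho_k+\epsilon}\;\cdot
\end{equation*}
\end{lemma}

By a dilation we may assume that $T=0$. Suppose that the conclusion of
Proposition \ref{p2} fails for some large $\beta$. Let $v_i$ be given by
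\eqref{4-2}, and let $m=\rho\beta-4$. Denote by $E_{i,s}$, $P_{i,s}$,
$L_{i,s}$ the functions of Section \ref{s4} associated to $v_i$ and
$\phi_{s,\epsilon}$.

\begin{lemma}\label{l5}
There exist positive constants $c$, $C$, depending only on $d$, such that
for all $i$ and $0\le s\le m$,
\begin{equation*}
E_{i,s}(1)\;\ge\;c\,\beta^{-d}\;,\qquad
E_{i,s}(\beta-1)\;\le\;C\beta^2e^{(d-2)\beta}\;.
\end{equation*}
\end{lemma}

We prove this lemma at the end of the section.

\begin{proof}[Proof of Proposition \ref{p2}]
Choose $\epsilon\le\rho_k/(2k)$ such that
\begin{equation}\label{5-1}
(1-\epsilon)^2\rho\;>\;\rho_k+\epsilon\;.
\end{equation}
By \eqref{4-1} and \eqref{3-2}, for a.e.\ $t\in(1,\beta)$,
\begin{equation*}
\frac{E_{i,s}'(t)}{E_{i,s}(t)}\;\ge\;
\frac{(1-\epsilon)(d-2)}{\beta}\,\frac{P_{i,s}(t)}{L_{i,s}(t)}\;\cdot
\end{equation*}
Integrating and using Lemma \ref{l5}, we get
\begin{equation}\label{5-2}
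\frac{1-\epsilon}{\beta}\int_1^{\beta-1}\frac{P_{i,s}(t)}{L_{i,s}(t)}\,dt
\;\le\;\beta+C(d)\log\beta\;.
\end{equation}
For a.e.\ $t$, the functions $f_i(\theta)=v_i(e^t\theta)$ satisfy the
hypotheses of Lemma \ref{l4}, by (V1) and (V2). Furthermore,
$P_{i,s}(t)/L_{i,s}(t)\ge g_{f_i}(s)$ for all $0\le s\le m$. Averaging
\eqref{5-2} over $i$ and $s\in[0,m]$ therefore gives
\begin{equation*}
\frac{(1-\epsilon)^2\,(\beta-2)\,(\rho\beta-4)}{\beta\,(\rho_k+\epsilon)}
\;\le\;\beta+C(d)\log\beta\;.
\end{equation*}
By \eqref{5-1}, this is false once $\beta$ exceeds a constant which depends
only on $d$, $k$ and $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l5}]
Note that $K\le\beta$ on $B(e^\beta)$. We begin with the lower bound. By
(V2), there is a point $x_i\in S$ with $v_i(x_i)\ge m+2$. The function
$h=(1-e^{m+1-v_i})_+$ is the positive part of a solution. It takes values
in $[0,1]$, and $h(x_i)\ge1/2$. Testing the equation with
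$\zeta^2h^{2p-1}$, where $p\ge1$ and $\zeta$ is a cut-off function, gives
\begin{equation*}
\int\zeta^2\,|\nabla h^p|^2\,dx\;\le\;4\beta^2\int h^{2p}\,|\nabla\zeta|^2\,dx\;.
\end{equation*}
Let $p_j=[d/(d-2)]^j$, and let $B_j$ be the ball centered at $x_i$ of
radius $(1+2^{-j})/2$. By the Sobolev inequality,
\begin{equation*}
\Vert h\Vert_{L^{2p_{j+1}}(B_{j+1})}\;\le\;
\big(C\,4^j\beta^2\big)^{1/(2p_j)}\,\Vert h\Vert_{L^{2p_j}(B_j)}\;.
\end{equation*}
Since $\sum_{j\ge0}1/p_j=d/2$, iteration yields
$h(x_i)^2\le C\beta^d\int_{B_0}h^2\,dx$. Hence, for every $i$, the set
$B(e)\cap\{v_i>m+1\}$ has volume at least $c\beta^{-d}$.

Consider now $z=\min\{(v_i-s)_+,1\}$. It equals $1$ on $\{v_i>m+1\}$ and,
by (V1), it vanishes on $\{v_j>m+1\}$ for $j\ne i$. The Poincar\'e
inequality gives $\int_{B(e)}|\nabla z|^2dx\ge c\beta^{-d}$. As
$|\nabla z|^2\le e\,\phi_{s,\epsilon}(v_i)\,|\nabla v_i|_\M^2$, the lower
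bound follows.

For the upper bound, let $E$ be the energy associated to $v_i$ and
$\phi_{0,0}$, so that $E_{i,s}\le E$. By \eqref{4-1} and since
$L\le\sigma(S)$,
\begin{equation*}
\frac{E'(t)}{E(t)^2}\;\ge\;\frac{e^{-(d-2)\beta}}{\sigma(S)\,\beta^2}
\end{equation*}
for a.e.\ $t\in(\beta-1,\beta)$. The integral of the left-hand side over
this interval is at most $1/E(\beta-1)$, which gives the bound.
\end{proof}

\section{The mean slope on the sphere}
\label{s6}

This section contains the proof of Lemma \ref{l4}. Let
$J(\varrho)=\omega\sin^{d-2}\varrho$ be the perimeter of a cap of radius
$\varrho$, where $\omega$ is the measure of the unit sphere of $\R^{d-1}$.
This cap has measure $\int_0^\varrho J$. By the isoperimetric inequality on
the sphere \cite{BZ}, no subset of $S$ with the same measure has a smaller
perimeter.

For a function $f$ on $S$, denote by $r_f(s)$ the radius of a cap of
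measure $\sigma\{f>s\}$. We first consider a single function.

\begin{lemma}\label{l6}
There exists $m_0=m_0(d,\epsilon)$ with the following property. If
$m\ge m_0$, if $f\in W^{1,2}(S)$ is continuous, $\max f>m$ and
$r_f(0)\le\pi-\epsilon$, then
\begin{equation*}
\int_0^m g_f(s)\,ds\;\ge\;\frac{(1-\epsilon)\,m^2}{r_f(0)+\epsilon}\;\cdot
\end{equation*}
\end{lemma}

Write $r=r_f$ and $g=g_f$, and assume that $m\ge2$. The function $r$ is
non-increasing and right-continuous, and it is positive on $[0,m]$. Let
$f^*$ be the rearrangement of $f$, characterized by the property that
$f^*(\varrho)>s$ if and only if $\varrho<r(s)$. Denote by $p(s)$ and
$\ell(s)$ the numerator and the denominator of $g(s)$. By the coarea
formula and the isoperimetric inequality,
\begin{equation}\label{6-1}
p(s)\;\ge\;\int_0^\infty e^{-\epsilon a}J(r(s+a))\,da\;,
\end{equation}
while, by equimeasurability,
\begin{equation}\label{6-2}
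\ell(s)\;=\;\int_0^{r(s)}e^{-\epsilon(f^*(\varrho)-s)}J(\varrho)\,d\varrho\;.
\end{equation}

Fix $0<\gamma<1/2$, and define $W$ by $e^{-\epsilon W}=\gamma$. We keep the
levels near which $r$ does not fall abruptly:
\begin{align*}
\mc G_1&\;=\;\big\{s\in[0,m]:r(s+W)\ge(1-\gamma)\,r(s)\big\}\;,\\
\mc G_2&\;=\;\big\{s\in[0,m]:r(s)\le m^{-2}\,,\;
r\big(s+m^{3/2}r(s)\big)\ge r(s)/2\big\}\;.
\end{align*}
Let $\mc G=\mc G_1\cup\mc G_2$.

\begin{asser}\label{a1}
The set $[0,m]\setminus\mc G$ has Lebesgue measure at most
$C(\gamma,\epsilon)\log m$.
\end{asser}

\begin{proof}
Let $s<s'$ be two points of this set. Suppose that $r(s)$ and $r(s')$ lie
in the same interval $(\pi(1-\gamma)^{j+1},\pi(1-\gamma)^j]$. Since
$s\notin\mc G_1$, we have $r(s+W)<r(s')$, so that $s'-s<W$. At most
$C(\gamma)\log m$ such intervals cover $(m^{-2},\pi]$. This accounts for
the levels with $r(s)>m^{-2}$.

Suppose now that $r(s)$ and $r(s')$ lie in
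$(2^{-j-1}m^{-2},2^{-j}m^{-2}]$ for some $j\ge0$. Since $s\notin\mc G_2$,
the same argument gives $s'-s<2^{-j}m^{-1/2}$. These lengths add up to at
most $2$.
\end{proof}

\begin{asser}\label{a2}
There exists $C=C(d,\epsilon)$ such that
\begin{equation*}
\int_{\mc G}\frac{ds}{g(s)}\;\le\;
\frac{1+C\gamma}{(1-\gamma)^{d-1}}\,r(0)\;+\;\frac C{\sqrt m}\;\cdot
\end{equation*}
\end{asser}

\begin{proof}
Fix $s\in\mc G_2$. By \eqref{6-2}, $\ell(s)\le Cr(s)^{d-1}$. Restricting
the integral \eqref{6-1} to $a\le m^{3/2}r(s)\le1$, we get
$p(s)\ge c\,m^{3/2}r(s)^{d-1}$. The contribution of $\mc G_2$ is therefore
at most $Cm^{-1/2}$.

Fix $s\in\mc G_1$. The sine is concave on $[0,\pi]$, so that
$J(\lambda\varrho)\ge\lambda^{d-2}J(\varrho)$ for $0\le\lambda\le1$.
Restricting the integral \eqref{6-1} to $a\le W$, we obtain
\begin{equation}\label{6-3}
p(s)\;\ge\;\epsilon^{-1}(1-\gamma)^{d-1}J(r(s))\;.
\end{equation}
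Next, for $\varrho<r(s)$,
\begin{equation*}
J(\varrho)\;\le\;J(r(s))\,\big\{1+C\,[r(s)-\varrho]\big\}\;.
\end{equation*}
This is clear if $r(s)\le\pi/2$. Otherwise, it holds because $J$ is
Lipschitz and $J(r(s))\ge J(\pi-\epsilon)$. If moreover
$f^*(\varrho)\le s+W$, then $\varrho\ge r(s+W)$, and thus
$r(s)-\varrho\le\pi\gamma$. Hence, by \eqref{6-2} and \eqref{6-3},
\begin{equation*}
\frac{(1-\gamma)^{d-1}}{g(s)}\;\le\;
\int_0^{r(s)}\epsilon\,e^{-\epsilon(f^*(\varrho)-s)}
\Big(1+C\gamma+C\,\mathbf 1\{f^*(\varrho)>s+W\}\Big)\,d\varrho\;.
\end{equation*}
Integrate over $s\in\mc G_1$ and exchange the integrals. The variable
$\varrho$ ranges over $(0,r(0))$ and, for each $\varrho$, the variable $s$
is smaller than $f^*(\varrho)$. As $e^{-\epsilon W}=\gamma$, the integral
in $s$ is at most $1+2C\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l6}]
Choose $\gamma$ small, and then $m_0$ large, so that the bound of Assertion
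\ref{a2} is at most $r(0)+\epsilon$ and, by Assertion \ref{a1},
$|\mc G|^2\ge(1-\epsilon)m^2$. The lemma follows from the inequality
$|\mc G|^2\le\int_{\mc G}g\,\int_{\mc G}g^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l4}]
Let $r_i=r_{f_i}(0)$. Suppose first that some $r_i$ exceeds $\pi-\epsilon$.
Then $r_j<\epsilon$ for $j\neq i$. By Lemma \ref{l6}, the term of index $j$
alone contributes at least $(1-\epsilon)m/(2k\epsilon)$. This suffices
because $2k\epsilon\le\rho_k$.

Otherwise, Lemma \ref{l6} applies to every $f_i$. By the convexity of
$x\mapsto1/(x+\epsilon)$, it is enough to show that
$\sum_ir_i\le k\rho_k$.

Denote by $R(a)$ the radius of a cap of measure $a\,\sigma(S)$. Then
$r_i=R(a_i)$ with $\sum_ia_i\le1$. The function $R$ is increasing, it is
concave on $[0,1/2]$, and $R(a)+R(1-a)=\pi$. If all $a_i$ are at most
$1/2$, the claim follows from Jensen's inequality. If, say, $a_1=1/2+h$
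with $h>0$, then $a_2\le1/2-h$ and
\begin{equation*}
R(a_1)-R(1/2)\;=\;R(1/2)-R(1/2-h)\;\le\;R(a_2+h)-R(a_2)\;.
\end{equation*}
Replacing $(a_1,a_2)$ by $(1/2,a_2+h)$ does not decrease $\sum_iR(a_i)$,
and brings us back to the previous case.
\end{proof}

\section{Proof of Theorem \ref{t3}}
\label{s7}

Since $k\ge2$, we have $\rho\le\pi/2$. We place a jet in the cone over each
cap, and we find a positive supersolution which exceeds $1$ at the edge of
the jet and tends to $0$ along its axis. In this section, $c$ and $C$ are
positive constants which depend only on $d$ and $\rho$.

\smallskip\noindent{\bf The stream matrix.} Fix one of the caps. Write
$x=e^t\theta$, and let $\psi$ be the geodesic distance from $\theta$ to the
center of the cap. Denote by $e_r$ and $e_\psi$ the unit vectors in the
directions of increasing $t$ and $\psi$. Given a function $a(t,\psi)$,
define a skew-symmetric matrix of norm $|a|$ by
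\begin{equation*}
\A\,\xi\;=\;a\,\big[(e_r\cdot\xi)\,e_\psi-(e_\psi\cdot\xi)\,e_r\big]\;.
\end{equation*}
Let $\mc Lf=|x|^2\,\nabla\cdot[(\I+\A)\nabla f]$. If $f=f(t,\psi)$, then
$\A\nabla f=e^{-t}a\,(f_te_\psi-f_\psi e_r)$. The expression of the
divergence in polar coordinates gives
\begin{equation}\label{7-1}
\mc Lf\;=\;f_{tt}+f_{\psi\psi}+(d-2)\cot\psi\,f_\psi
+\mathfrak b\,f_t-\mathfrak a\,f_\psi\;,
\end{equation}
where
\begin{equation*}
\mathfrak a\;=\;(d-2)\,a+a_t\;,\qquad
\mathfrak b\;=\;d-2+a_\psi+(d-2)\,a\cot\psi\;.
\end{equation*}

Let $w=t$, $\tau=\log t$ if $d=2$, and let $w=1/(d-2)$, $\tau=(d-2)t$ if
$d\ge3$. In both cases,
\begin{equation}\label{7-2}
(d-2)\,w+w'\;=\;1\;,\qquad w\,\tau'\;=\;1\;.
\end{equation}
For large $t$, set
\begin{equation*}
\Lambda\;=\;\log\tau\;,\qquad\epsilon\;=\;\Lambda^{-1/4}\;,\qquad
\lambda\;=\;\frac{(1+\epsilon)\,\Lambda}{\rho-3\epsilon}\;,\qquad
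\chi\;=\;\tanh(\psi/\epsilon)\;.
\end{equation*}
Let $\zeta\colon\R\to[0,1]$ be a smooth function, equal to $0$ on
$(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For a large $t_0$, to be chosen
below, define
\begin{equation*}
a\;=\;(1+\epsilon)\,\lambda\,w\,\chi\;
\zeta\Big(\frac{\rho-\psi}{\epsilon}\Big)\,\zeta(t-t_0+1)\;,
\end{equation*}
with $a=0$ for $t\le t_0-1$. Use this definition in each of the $k$ cones,
and set $\A=0$ elsewhere.

Near the axis, $a$ is an odd smooth function of $\psi$, so that $a\,e_\psi$
is a smooth vector field. Hence $\A$ is of class $C^\infty$ on $\R^d$. As
$t\to\infty$, we have $\max_\psi a\sim w\Lambda/\rho$ and
$w\Lambda\sim\vartheta_d(e^t)$. Therefore $\kappa(\I+\A)=1/\rho$.

\smallskip\noindent{\bf A supersolution.} Let
$\Omega=\{t>t_0\,,\,\psi<\rho-\epsilon\}$. Both cut-off factors equal $1$
on this set. On its closure define
\begin{equation*}
G\;=\;\lambda\int_\psi^{\rho-\epsilon}\tanh(y/\epsilon)\,dy\;,\qquad
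F\;=\;\frac{\Lambda(t_0)}{\Lambda(t)}+e^{-G}\;.
\end{equation*}
The function $G$ is even in $\psi$, so $F$ is smooth. We have $F>1$ on
$\partial\Omega$, and $F\to0$ as $t\to\infty$ along the axis.

\begin{lemma}\label{l7}
If $t_0$ is large enough, $\mc LF\le0$ in $\Omega$.
\end{lemma}

\begin{proof}
By continuity, it is enough to consider $\psi>0$. Let
$D=\chi_\psi+(d-2)\,\chi\cot\psi$. Since $0\le\cot\psi\le1/\psi$ and
$\lambda/\Lambda\to1/\rho$, for large $t_0$,
\begin{equation}\label{7-3}
0\;\le\;\chi_\psi\;\le\;D\;\le\;C/\epsilon\;,\qquad
0\;\le\;G\;\le\;3\Lambda/2\qquad\text{in $\Omega$.}
\end{equation}

The functions $(1+\epsilon)\lambda\chi$ and $G$ depend on $t$ only through
$\Lambda$. Their first two derivatives in $\Lambda$ are bounded, because
the $j$-th derivatives of $\epsilon$ and $\chi$ in $\Lambda$ are
$O(\Lambda^{-j})$, uniformly in $\psi$. Moreover,
$\Lambda'=1/(w\tau)\le C/\tau$ and $|\Lambda''|\le C/\tau^2$. By
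\eqref{7-2} and \eqref{7-3}, it follows that
\begin{equation*}
\mathfrak a\;=\;(1+\epsilon)\,\lambda\chi+O(1/\tau)\;,\qquad
\frac{\lambda D}{\tau}\;\le\;\mathfrak b\,\Lambda'\;\le\;
\frac{C\Lambda^2}{\tau}\;\cdot
\end{equation*}
Insert these estimates in \eqref{7-1}. As $G_\psi=-\lambda\chi$ and
$1\le\Lambda(t_0)\le\Lambda$,
\begin{gather}
\mc L\,e^{-G}\;=\;e^{-G}\,\Big\{-\epsilon\lambda^2\chi^2+\lambda D
+O(\Lambda^2/\tau)\Big\}\;,\label{7-4}\\
\mc L\,\frac{\Lambda(t_0)}{\Lambda}\;\le\;
\frac C{\tau^2}-\frac{\lambda D}{\tau\Lambda^2}\;\cdot\label{7-5}
\end{gather}

Suppose that $\psi\ge\epsilon$. Then
$\epsilon\lambda^2\chi^2\ge c\Lambda^{7/4}$, whereas
$\lambda D\le C\Lambda^{5/4}$. Since $e^{-G}\ge\tau^{-3/2}$, the sum of
\eqref{7-4} and \eqref{7-5} is at most
$C\tau^{-2}-c\,\Lambda^{7/4}\tau^{-3/2}$. This is negative for large $t$.

Suppose that $\psi\le\epsilon$. Then $D\ge\chi_\psi\ge c$. Since
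$\int_0^\infty(1-\tanh y)\,dy=\log2<1$, we also have
$G\ge\lambda(\rho-3\epsilon)=\Lambda+\Lambda^{3/4}$. Hence,
\begin{equation*}
\mc LF\;\le\;\frac{C\Lambda^2}{\tau}\,e^{-\Lambda^{3/4}}
+\frac C{\tau^2}-\frac c{\tau\Lambda}\;,
\end{equation*}
which is again negative for large $t$.
\end{proof}

The last step is the usual passage from disjoint massive sets to bounded
harmonic functions; see Grigor'yan \cite{Gr}.

\begin{proof}[Proof of Theorem \ref{t3}]
Denote by $\Omega_i$ and $F_i$ the domain and the supersolution associated
to the $i$-th cap. Let $f_i=(1-F_i)_+$ on $\Omega_i$, and $f_i=0$
elsewhere. This function vanishes near $\partial\Omega_i$. By Lemma
\ref{l7}, it is a locally Lipschitz subsolution on $\R^d$. The sets
$\Omega_i$ are disjoint, so that $\sum_if_i\le1$.

Let $u_{i,n}$ be the solution in $B(n)$ with boundary values $f_i$. By the
maximum principle, $u_{i,n}\ge f_i$ and $\sum_iu_{i,n}\le1$. By interior
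estimates, a subsequence converges locally uniformly, as $n\to\infty$, to
solutions $u_i$ on $\R^d$ with the same two properties. Along the $i$-th
axis $f_i$ tends to $1$. Hence $u_i$ tends to $1$ there, and $u_j$ tends to
$0$ for $j\ne i$. The bounded solutions $u_1,\dots,u_k$ are therefore
linearly independent.
\end{proof}

\end{document}
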